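\documentclass[10pt]{amsart}

\usepackage{mathtools,amssymb}
\usepackage[unicode]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{propositiondefinition}[theorem]{Proposition-Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\CP}{\mathbf{CP}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fz}{\mathfrak{z}}
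\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Unit}{U}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Framed nilmanifolds beyond the image of \texorpdfstring{$J$}{J}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A compact nilmanifold with its invariant framing defines an element of the stable homotopy groups of spheres. We show that this element need not lie in the ideal generated by the image of the $J$-homomorphism: we construct a three-step nilmanifold of dimension $8$ that represents $\bar\nu$ and a five-step nilmanifold of dimension $10$ that represents the $3$-primary class $\beta_1$. Both are principal $\bT^2$-bundles, and we identify them by comparing the indices of twisted Dirac operators on their bases with those on the flag manifolds of $\SU(3)$ and $\Sp(2)$. Then, we determine the classes generated by two-step nilmanifolds, and we prove that von Bodecker's three-step nilmanifolds are framed boundaries in every rank greater than two. Finally, we compute the subgroup generated by all nilmanifolds in every stem up to $13$.
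\end{abstract}

\maketitle

\tableofcontents

How much stable homotopy theory can a nilpotent Lie group see? If $\Gamma$ is a discrete cocompact subgroup of a connected $n$-dimensional Lie group $G$, then the left-invariant vector fields parallelise $\Gamma\backslash G$, so that the Pontrjagin--Thom construction yields a class $[\Gamma\backslash G]$ in the stable stem $\pi^s_n$. For compact groups, these classes were first studied by Gershenson~\cite{Gershenson} and Atiyah--Smith~\cite{AS}. Work of Smith~\cite{Smith}, Steer~\cite{Steer}, Wood~\cite{Wood}, and Becker--Schultz~\cite{BS} soon showed that they include the first indecomposable elements of the cokernel of $J$, such as $[\SU(3)]=\bar\nu$ and $[\Sp(2)]=\pm\beta_1$. However, Ossa~\cite{Ossa} proved that the class of every compact connected Lie group of positive dimension is annihilated by $72$.

Non-compact groups behave differently. After Seade--Steer~\cite{SS} had treated quotients of the universal cover of $\mathrm{SL}_2(\bR)$, Deninger--Singhof~\cite{DS} turned to nilmanifolds. They computed the $e$-invariants of Heisenberg manifolds, and so obtained classes of arbitrarily large order that account for the image of $J$ away from $2$. Singhof~\cite{Singhof} showed at the same time that the $d$-invariant vanishes on nilmanifolds of dimension greater than $2$. This leaves the problem of whether nilmanifolds yield anything besides the image of $J$ and its products. Von Bodecker~\cite{vB} approached it by applying the $f$-invariant of Laures~\cite{Laures} to a family of three-step nilmanifolds, one for each positive definite even lattice. In rank $2$ he found the product $\nu^2$, but in every higher rank he found that the class has Adams--Novikov filtration greater than $2$, which forces it to vanish in ranks $3$ to $7$. To the best of our knowledge, no nilmanifold has been shown to represent a class outside the ideal generated by the image of $J$.

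In this work, we settle this problem by constructing such nilmanifolds in the lowest possible dimensions at the primes $2$ and $3$. The class of a principal torus bundle over a framed manifold factorises into a vertical wrong-way map, the torus transfer, and the class of the base. Modulo higher filtration, the base contributes only a polynomial, which records the indices of its Dirac operator twisted by the associated line bundles. This principle is familiar from the work of Knapp~\cite{Knapp}, Baker--Carlisle--Gray--Hilditch--Ray--Wood~\cite{BCGHRW}, and Laures~\cite{Laures}. For a compact group, the polynomial is given by Weyl's dimension formula, and it is the denominator of that formula that produces the cokernel of $J$. For a nilmanifold, the polynomial is the Pfaffian of Moore--Wolf~\cite{MW}. Our main contribution is to find lattices, in exactly the right dimensions, whose Pfaffians also have denominators. These come from the logarithms of unipotent integral matrices.

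\addtocontents{toc}{\protect\setcounter{tocdepth}{0}}
\subsection*{Overview of results}

In \S\ref{torussec}, we recall the wrong-way map of a principal torus bundle, prove the comparison principle just described, and express the index polynomial of a nilmanifold as a Pfaffian.

Next, in \S\ref{examplesec}, we construct explicit torsion-free nilpotent groups $\Gamma_8$ and $\Gamma_{10}$ of steps $3$ and $5$, whose index polynomials are, up to sign,
\[
\frac{st(t-s)}{2},\qquad \frac{st(t^2-s^2)}{3},
\]
respectively. Our main result, Theorem~\ref{mainthm}, is that the corresponding nilmanifolds satisfy
\[
[M_8]=\bar\nu\in\pi^s_8,\qquad [M_{10}]=\pm\beta_1\in\pi^s_{10}.
\]

Finally, in \S\ref{constraintsec}, we prove three results that hold in all dimensions:
\begin{enumerate}
\item nilmanifolds of step at most $2$ generate exactly the subring generated by the image of the complex $J$-homomorphism (Theorem~\ref{twostepthm});
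\item von Bodecker's nilmanifolds are framed boundaries in every rank greater than $2$ (Corollary~\ref{vBcor});
\item in dimension at least $3$, nilmanifolds have the same image as the complex $J$-homomorphism in the homotopy of the fibre of $\psi^3-1$ on $2$-local real $K$-theory (Theorem~\ref{kothm}).
\end{enumerate}
Together with the main result, the first and third of these determine the subgroup of $\pi^s_n$ generated by nilmanifolds for every $n\leq 13$ (Corollary~\ref{tablecor}). We do not determine this subgroup for general $n$; some remaining questions are collected in \S\ref{outlook}.

\subsection*{Notation}

A \emph{nilmanifold} is a quotient $M=\Gamma\backslash N$, where $N$ is a simply connected nilpotent Lie group and $\Gamma$ is a lattice. Its \emph{step} is the nilpotency class of $\Gamma$. We frame $M$ by the left-invariant vector fields of a basis of the Lie algebra $\fn$; the class $[M]$ depends only on the orientation of this basis and changes sign with it. We denote by $\cN_n\subseteq\pi^s_n$ the subgroup generated by all $n$-dimensional nilmanifolds. Since products of nilmanifolds are nilmanifolds, $\cN_\ast$ is a subring of $\pi^s_\ast$.

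We write $\bS$ for the sphere spectrum and identify the framed bordism group of a space $X$ with $\pi^s_\ast(X_+)$. If $\overline{MU}$ is the fibre of the unit $\bS\to MU$, then the \emph{Adams--Novikov filtration} $F^k\pi^s_n$ is the image of $\pi_n(\overline{MU}^{\wedge k})\to\pi^s_n$. For $m\geq 0$, we let $j_m\in\pi^s_{2m+1}$ be the image of a generator under the complex $J$-homomorphism $J_{\bC}:\pi_{2m+1}(\Unit)\to\pi^s_{2m+1}$, so that $j_0=\eta$. The standard facts about stable stems that we use are listed in Appendix~\ref{appendix}.

In a group, $[x,y]\coloneqq xyx^{-1}y^{-1}$ and $\iota_h(x)\coloneqq hxh^{-1}=[h,x]x$. For $x\in N$, we write $\hat x\coloneqq\log x\in\fn$.

\addtocontents{toc}{\protect\setcounter{tocdepth}{2}}

\section{Principal torus bundles}\label{torussec}

Compact Lie groups and nilmanifolds are both total spaces of principal torus bundles over framed manifolds. In this section, we use this common structure to compare them. All of this material is standard, but we include the short proofs.

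\subsection{Wrong-way maps and index polynomials}

Let $T\cong\bT^r$ be a torus with oriented Lie algebra $\mathfrak t$, and let $p:M\to B$ be a principal $T$-bundle over a closed stably framed manifold. A principal connection yields an isomorphism $TM\cong p^\ast TB\oplus\mathfrak t$, and hence a stable framing of $M$. This construction defines the \emph{wrong-way map}, or \emph{transfer},
\[
\tr_r:\pi^s_k(BT_+)\to\pi^s_{k+r}.
\]
It is induced by a stable map $\tr_r:\Sigma^rBT_+\to\bS$, which, up to sign, is the $r$-fold smash power of the circle transfer $\tr_1:\Sigma\CP^\infty_+\to\bS$; see~\cite{Knapp,BCGHRW}.

\begin{definition}
Suppose that $\dim B=2m$. For a character $\lambda\in\Hom(T,\Unit(1))\cong\bZ^r$, let $L_\lambda\to B$ be the associated line bundle. The \emph{index polynomial} of $M\to B$ is
\[
P(\lambda)\coloneqq\frac{1}{m!}\bigl\langle c_1(L_\lambda)^m,[B]\bigr\rangle.
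\]
\end{definition}

Since $B$ is stably framed, $P(\lambda)$ is the index of the Dirac operator on $B$ twisted by $L_\lambda$. Thus, $P$ takes integer values, although its coefficients need not be integers. It depends additively on the class of $B\to BT$ in $\pi^s_{2m}(BT_+)$.

\begin{proposition}[cf.\ Knapp~\cite{Knapp}, Laures~\cite{Laures}]\label{compareprop}
If $x,x'\in\pi^s_{2m}(BT_+)$ have the same index polynomial, then
\[
\tr_r(x)-\tr_r(x')\in F^{r+1}\pi^s_{2m+r}.
\]
\end{proposition}

\begin{proof}
The $m$th powers of the first Chern classes of characters span $H^{2m}(BT;\bQ)$, so that $x-x'$ vanishes in rational homology and is therefore torsion. Since $MU_\ast(BT)$ is torsion-free, $x-x'$ has zero image in $MU_{2m}(BT)$, and hence lifts to $\overline{MU}\wedge BT_+$.

On the other hand, $MU^{-1}(\CP^\infty)=0$, so that $\tr_1$ lifts to $\overline{MU}$ and $\tr_r$ lifts to $\overline{MU}^{\wedge r}$. Smashing the latter lift with $\overline{MU}$ and composing with the lift of $x-x'$, we obtain a lift of $\tr_r(x-x')$ to $\overline{MU}^{\wedge(r+1)}$.
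\end{proof}

\subsection{The compact case}

Let $K$ be a compact connected Lie group with maximal torus $T$ of rank $r$. The left-invariant framing of $K$ descends to a trivialisation of $T(T\backslash K)\oplus\mathfrak t$, and hence to a stable framing of the flag manifold $T\backslash K$. The resulting class $x_K\in\pi^s_\ast(BT_+)$ satisfies $\tr_r(x_K)=\pm[K]$. By Borel--Hirzebruch~\cite[\S 24]{BH}, its index polynomial is, up to sign,
\[
W_K(\lambda)\coloneqq\prod_{\alpha>0}\frac{\langle\lambda,\alpha\rangle}{\langle\rho,\alpha\rangle},
\]
where the product runs over the positive roots and $\rho$ is half their sum.

\begin{example}\label{weylex}
Use the fundamental weights as a basis of characters for $\SU(3)$, and use the two coordinates of the diagonal torus for $\Sp(2)$, so that $\rho=(1,1)$ and $\rho=(2,1)$, respectively. Then
\[
W_{\SU(3)}(s,t)=\frac{st(s+t)}{2},\qquad W_{\Sp(2)}(s,t)=\frac{st(s^2-t^2)}{6}.
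\]
\end{example}

The classes of these two groups are known; see also~\cite{Ossa,Minami}.

\begin{theorem}[Smith~\cite{Smith}, Steer~\cite{Steer}, Wood~\cite{Wood}]\label{compactthm}
We have $[\SU(3)]=\bar\nu\in\pi^s_8$ and $[\Sp(2)]=\pm\beta_1\in\pi^s_{10}$.
\end{theorem}

\subsection{The nilpotent case}

A \emph{Mal'cev basis} of a group $\Gamma$ is a sequence $\gamma_1,\dotsc,\gamma_n$ of generators, such that the subgroups $\langle\gamma_i,\dotsc,\gamma_n\rangle$ form a central series with infinite cyclic quotients. A group with a Mal'cev basis is a lattice in a unique simply connected nilpotent Lie group $N$, and $\hat\gamma_1,\dotsc,\hat\gamma_n$ is a basis of $\fn$. Moreover, $\Gamma\backslash N$ has volume $1$ for the invariant volume form determined by this basis; see~\cite[Chapters 1, 5]{CG}.

\begin{proposition}[cf.\ Moore--Wolf~\cite{MW}]\label{pfprop}
Let $\gamma_1,\dotsc,\gamma_k,z_1,\dotsc,z_r$ be a Mal'cev basis of $\Gamma$, where $z_1,\dotsc,z_r$ are central, and let $M\coloneqq\Gamma\backslash N$. Then $M$ is a principal $\bT^r$-bundle over the nilmanifold $B$ of $\Gamma/\langle z_1,\dotsc,z_r\rangle$, and
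\[
[M]=\pm\tr_r[B\to B\bT^r].
\]
If $k=2m$, then the index polynomial is given, up to an overall sign, by
\begin{equation}\label{pfeq}
P(\lambda)=\Pf\bigl(\lambda([\hat\gamma_i,\hat\gamma_j])\bigr)_{i,j=1}^{2m},
\end{equation}
where $\lambda\in\bZ^r$ is viewed as the functional on $\fn$ with $\lambda(\hat z_i)=\lambda_i$ and $\lambda(\hat\gamma_i)=0$.
\end{proposition}

\begin{proof}
Let $\fz$ be the span of the $\hat z_i$. The torus $\fz/\bigoplus_i\bZ\hat z_i$ acts freely on $M$ with quotient $B$. The $\fz$-component $\theta$ of the Maurer--Cartan form is a principal connection, and the $\hat\gamma_i$ are the horizontal lifts of the invariant framing of $B$. This proves the first claim.

By the Maurer--Cartan equation, $d(\lambda\circ\theta)(X,Y)=-\lambda([X,Y])$ for $X,Y\in\fn$. Hence, up to a universal sign, $c_1(L_\lambda)$ is represented by the invariant $2$-form $\omega_\lambda\coloneqq\lambda([\cdot,\cdot])$ on $B$. The form $\omega_\lambda^m/m!$ is the Pfaffian in~\eqref{pfeq} times the invariant volume form of total volume $1$.
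\end{proof}

\begin{remark}\label{isotropicremark}
Suppose that $\omega_\lambda$ vanishes on the span of $m$ of the vectors $\hat\gamma_i$. Then, up to sign, \eqref{pfeq} is the determinant of the $m\times m$ matrix that pairs the other $m$ vectors with these. In particular, brackets among the other $m$ vectors play no role.
\end{remark}

\section{Nilmanifolds modelled on \texorpdfstring{$\SU(3)$ and $\Sp(2)$}{SU(3) and Sp(2)}}\label{examplesec}

We now construct lattices whose Pfaffians reproduce the polynomials of Example~\ref{weylex}. In both cases, we extend a two-step group by a pair of unipotent automorphisms that commute up to an inner automorphism.

\subsection{Extensions of two-step groups}\label{extsec}

Let $V$ and $C$ be free abelian groups with given finite bases, and let $c:V\times V\to C$ be alternating and bilinear. Let $\Delta$ be the group generated by the two bases, subject to the relations that $C$ is central and that $[x,y]=c(x,y)$ for all basis elements $x,y$ of $V$. It is a central extension of $V$ by $C$, and the commutator of any two elements is the value of $c$ on their images in $V$. In its Lie algebra,
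\begin{equation}\label{bcheq}
\forall x,y\in\Delta,\quad [\hat x,\hat y]=\log[x,y],\quad \log(xy)=\hat x+\hat y+\tfrac12[\hat x,\hat y].
\end{equation}
When we define such a group, pairs of generators that are not mentioned commute. When we define an automorphism, generators that are not mentioned are fixed.

\begin{lemma}\label{extlem}
Let $\phi_1,\phi_2$ be automorphisms of a group $\Delta$, and let $h\in\Delta$ satisfy
\begin{equation}\label{commuteeq}
\phi_1\circ\phi_2=\phi_2\circ\phi_1\circ\iota_h.
\end{equation}
Then there is an extension $\Gamma$ of $\bZ^2$ by $\Delta$, with lifts $a_1,a_2$ of the standard basis, such that
\[
\forall x\in\Delta,\quad a_ixa_i^{-1}=\phi_i(x),\qquad [a_1,a_2]=\phi_2(\phi_1(h)).
\]
\end{lemma}

\begin{proof}
Let $\Delta'\coloneqq\Delta\rtimes_{\phi_2}\langle a_2\rangle$. By~\eqref{commuteeq}, conjugation by $a_2\phi_1(h)$ sends $\phi_1(x)$ to $\phi_2(\phi_1(\iota_h(x)))=\phi_1(\phi_2(x))$ for every $x\in\Delta$. Hence, $\phi_1$ extends to an endomorphism of $\Delta'$ with $a_2\mapsto a_2\phi_1(h)$. It is bijective on both $\Delta$ and $\Delta'/\Delta$, and is therefore an automorphism. Now take $\Gamma\coloneqq\Delta'\rtimes_{\phi_1}\langle a_1\rangle$.
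\end{proof}

If $\Gamma$ has a Mal'cev basis, then the Lie algebra of $\Delta$ is an ideal in that of $\Gamma$. On this ideal, $\exp(\ad\hat a_i)$ is the differential $d\phi_i$, so that
\begin{equation}\label{logeq}
\ad\hat a_i=D_i-\tfrac12D_i^2+\tfrac13D_i^3-\dotsb,\qquad D_i\coloneqq d\phi_i-\id.
\end{equation}
The coefficients $\frac12$ and $\frac13$ will supply the required denominators.

\subsection{Dimension eight}

\begin{propositiondefinition}\label{eightprop}
Let $\Delta_8$ be the two-step group with $V=\langle b_1,b_2,h\rangle$, $C=\langle g,z_1,z_2\rangle$, and
\[
[h,b_1]=z_1,\qquad [h,b_2]=z_2^{-1}.
\]
Then
\[
\phi_1:\ b_2\mapsto b_2g,\quad g\mapsto gz_1;\qquad\quad
\phi_2:\ b_1\mapsto b_1g,\quad g\mapsto gz_2
\]
define automorphisms of $\Delta_8$ satisfying~\eqref{commuteeq}. The resulting group $\Gamma_8$ has step $3$ and Mal'cev basis
\[
a_1,\ a_2,\ b_1,\ b_2,\ h,\ g,\ z_1,\ z_2.
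\]
Its nilmanifold $M_8$ is a principal $\bT^2$-bundle with index polynomial
\[
P_8(s,t)=\pm\frac{st(t-s)}{2}.
\]
\end{propositiondefinition}

\begin{proof}
Each $\phi_i$ induces the identity on $V$ and an automorphism of $C$ that fixes $z_1,z_2$. Hence, it preserves the relations and is bijective. Equation~\eqref{commuteeq} is clear on $h,z_1,z_2$, and on the other generators,
\begin{align*}
\phi_1\phi_2(b_1)&=b_1gz_1=\phi_2\phi_1(z_1b_1),\\
\phi_1\phi_2(b_2)&=b_2g=\phi_2\phi_1(z_2^{-1}b_2),\\
\phi_1\phi_2(g)&=gz_1z_2=\phi_2\phi_1(g).
\end{align*}
In $\Gamma_8$, the elements $z_1,z_2$ are central, the elements $h,g$ are central modulo these, and the quotient by all four is $\bZ^4$. This gives the Mal'cev basis, and the step is exactly $3$, since $[a_1,[a_1,b_2]]=z_1$.

Now, $D_1$ maps $\hat b_2\mapsto\hat g\mapsto\hat z_1$ and $D_2$ maps $\hat b_1\mapsto\hat g\mapsto\hat z_2$, and both annihilate all other basis vectors. By~\eqref{logeq},
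\[
[\hat a_1,\hat b_2]=\hat g-\tfrac12\hat z_1,\quad
[\hat a_2,\hat b_1]=\hat g-\tfrac12\hat z_2,\quad
[\hat a_i,\hat b_i]=0,\quad [\hat a_i,\hat g]=\hat z_i.
\]
The vectors $\hat g,\hat b_1,\hat b_2$ commute, so that Remark~\ref{isotropicremark} applies. With $\lambda=(s,t)$, rows $\hat a_1,\hat a_2,\hat h$, and columns $\hat g,\hat b_1,\hat b_2$, we find that
\[
\pm P_8(s,t)=\det\begin{pmatrix}s&0&-s/2\\ t&-t/2&0\\ 0&s&-t\end{pmatrix}=\frac{st(t-s)}{2}.\qedhere
\]
\end{proof}

\subsection{Dimension ten}

To obtain the denominator $3$, we lengthen the Jordan chains of $\phi_1$ and $\phi_2$ by one step.

\begin{propositiondefinition}\label{tenprop}
Let $\Delta_{10}$ be the two-step group with $V=\langle b_1,b_2,h,f_1,f_2\rangle$, $C=\langle g,z_1,z_2\rangle$, and
\[
[b_1,b_2]=g,\qquad [b_1,f_2]=[h,f_1]=z_1,\qquad [b_2,f_1]=[h,f_2]=z_2^{-1}.
\]
Then
\begin{align*}
\phi_1&:\ b_2\mapsto b_2f_2,\quad f_2\mapsto f_2g,\quad g\mapsto gz_1,\quad h\mapsto f_1h;\\
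\phi_2&:\ b_1\mapsto b_1f_1,\quad f_1\mapsto f_1g,\quad g\mapsto gz_2,\quad h\mapsto hf_2
\end{align*}
define automorphisms of $\Delta_{10}$ satisfying~\eqref{commuteeq}. The resulting group $\Gamma_{10}$ has step $5$ and Mal'cev basis
\[
a_1,\ a_2,\ b_1,\ b_2,\ h,\ f_1,\ f_2,\ g,\ z_1,\ z_2.
\]
Its nilmanifold $M_{10}$ is a principal $\bT^2$-bundle with index polynomial
\[
P_{10}(s,t)=\pm\frac{st(t^2-s^2)}{3}.
\]
\end{propositiondefinition}

\begin{proof}
Let us first check that $\phi_1$ and $\phi_2$ preserve the relations. Both preserve $C$ and fix $z_1,z_2$. In $V$, both fix $f_1,f_2$ and change the other generators by elements of $\langle f_1,f_2\rangle$, on which $c$ vanishes. Hence, the commutator relations involving $f_1$ or $f_2$ are preserved. The remaining relations, which concern the pairs $(b_1,b_2)$, $(b_1,h)$, and $(b_2,h)$, are preserved by $\phi_1$ because
\[
[b_1,b_2f_2]=gz_1,\qquad [b_1,f_1h]=1,\qquad [b_2f_2,f_1h]=z_2^{-1}z_2=1,
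\]
and by $\phi_2$ because
\[
[b_1f_1,b_2]=gz_2,\qquad [b_1f_1,hf_2]=z_1z_1^{-1}=1,\qquad [b_2,hf_2]=1.
\]
Both maps are unipotent on $V$ and on $C$, and so are automorphisms.

Next, \eqref{commuteeq} is clear on $z_1,z_2$, and on the other generators,
\begin{align*}
\phi_1\phi_2(b_1)&=b_1f_1=\phi_2\phi_1(b_1), &
\phi_1\phi_2(f_1)&=f_1gz_1=\phi_2\phi_1(z_1f_1),\\
\phi_1\phi_2(b_2)&=b_2f_2=\phi_2\phi_1(b_2), &
\phi_1\phi_2(f_2)&=f_2g=\phi_2\phi_1(z_2^{-1}f_2),\\
\phi_1\phi_2(h)&=f_1hf_2g=\phi_2\phi_1(h), &
\phi_1\phi_2(g)&=gz_1z_2=\phi_2\phi_1(g).
\end{align*}
Thus, Lemma~\ref{extlem} defines $\Gamma_{10}$. By the formulae above,
\[
\Gamma_{10}\supset\Delta_{10}\supset\langle f_1,f_2,g,z_1,z_2\rangle\supset\langle g,z_1,z_2\rangle\supset\langle z_1,z_2\rangle\supset 1
\]
is a central series with quotients $\bZ^2,\bZ^3,\bZ^2,\bZ,\bZ^2$, which gives the Mal'cev basis. Modulo the next term of this series, we have $[a_1,a_2]\equiv h$, $[a_2,h]\equiv f_2$, $[a_1,f_2]\equiv g$, and $[a_1,g]\equiv z_1$, so that the step is exactly $5$.

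Finally, we compute the index polynomial. By~\eqref{bcheq}, the non-zero values of $D_1$ and $D_2$ on basis vectors are
\begin{align*}
D_1&:\ \hat b_2\mapsto\hat f_2\mapsto\hat g\mapsto\hat z_1,\qquad \hat h\mapsto\hat f_1-\tfrac12\hat z_1;\\
D_2&:\ \hat b_1\mapsto\hat f_1\mapsto\hat g\mapsto\hat z_2,\qquad \hat h\mapsto\hat f_2-\tfrac12\hat z_2.
\end{align*}
Hence, by~\eqref{logeq}, we have $[\hat a_i,\hat b_i]=0$, $[\hat a_i,\hat g]=\hat z_i$, $[\hat a_i,\hat h]=\hat f_i-\frac12\hat z_i$, and
\[
[\hat a_1,\hat b_2]=\hat f_2-\tfrac12\hat g+\tfrac13\hat z_1,\qquad
[\hat a_2,\hat b_1]=\hat f_1-\tfrac12\hat g+\tfrac13\hat z_2.
\]
The only non-zero bracket among $\hat g,\hat h,\hat b_1,\hat b_2$ is $[\hat b_1,\hat b_2]=\hat g$, which is annihilated by $\lambda=(s,t)$. Thus, Remark~\ref{isotropicremark} applies. With rows $\hat a_1,\hat a_2,\hat f_1,\hat f_2$ and columns $\hat g,\hat h,\hat b_1,\hat b_2$, we find that
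\begin{align*}
\pm P_{10}(s,t)&=\det\begin{pmatrix}s&-s/2&0&s/3\\ t&-t/2&t/3&0\\ 0&-s&0&t\\ 0&t&-s&0\end{pmatrix}\\
&=st\det\begin{pmatrix}0&1/3&-1/3\\ -s&0&t\\ t&-s&0\end{pmatrix}=\frac{st(t^2-s^2)}{3}.\qedhere
\end{align*}
\end{proof}

\subsection{The framed bordism classes}

We can now prove our main result.

\begin{theorem}\label{mainthm}
With their invariant framings,
\[
[M_8]=\bar\nu\in\pi^s_8,\qquad [M_{10}]=\pm\beta_1\in\pi^s_{10}.
\]
Neither class lies in the ideal of $\pi^s_\ast$ generated by $\bigoplus_{n>0}J(\pi_n(\SO))$.
\end{theorem}

\begin{proof}
Let $x_8\in\pi^s_6(B\bT^2_+)$ and $x_{10}\in\pi^s_8(B\bT^2_+)$ be the classes of the bases of $M_8$ and $M_{10}$. By Example~\ref{weylex} and Proposition-Definitions~\ref{eightprop} and~\ref{tenprop},
\[
P_8(-s,t)=\pm W_{\SU(3)}(s,t),\qquad P_{10}(s,t)=\pm2\,W_{\Sp(2)}(s,t).
\]
Thus, after identifying $\bT^2$ suitably with the respective maximal tori, $x_8$ has the same index polynomial as $\pm x_{\SU(3)}$, and $x_{10}$ has the same index polynomial as $\pm2x_{\Sp(2)}$. By Propositions~\ref{compareprop} and~\ref{pfprop},
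\[
[M_8]\equiv\pm[\SU(3)]\bmod F^3\pi^s_8,\qquad [M_{10}]\equiv\pm2[\Sp(2)]\bmod F^3\pi^s_{10}.
\]
Both subgroups $F^3$ vanish by~\eqref{filteq}. Since $\bar\nu$ has order $2$ and $\beta_1$ has order $3$, the first claim follows from Theorem~\ref{compactthm}.

By Appendix~\ref{appendix}, the ideal in question is $\{0,\eta\sigma\}$ in degree $8$, and it has no $3$-torsion in degree $10$ because $\nu\sigma=0$. This proves the second claim.
\end{proof}

\begin{remark}
By Kervaire--Milnor~\cite{KM}, it follows that framed surgery converts $M_8$ into the exotic $8$-sphere and $M_{10}$ into an exotic $10$-sphere of order $3$. Moreover, since $\beta_1^5\neq0$ at the prime $3$~\cite{Ravenel}, the nilmanifolds $M_{10}^k$ are not framed boundaries for $1\leq k\leq5$.
\end{remark}

\section{Constraints from \texorpdfstring{$K$}{K}-theory}\label{constraintsec}

We now turn to upper bounds. We first explain why simpler nilmanifolds yield nothing new, and then use real $K$-theory to show that Theorem~\ref{mainthm} supplies all the missing generators through dimension $13$.

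\subsection{Two-step nilmanifolds}

The complex $J$-homomorphism is induced by the based map $\Unit\to Q_1S^0\to Q_0S^0$, where the first arrow is one-point compactification and the second subtracts the identity. For a finite complex $X$, composition with this map defines a natural map
\[
\tau:K^0(X)=[\Sigma X_+,\Unit]\to[\Sigma X_+,Q_0S^0]=\pi_s^{-1}(X_+)
\]
into stable cohomotopy. It is additive because $\Sigma X_+$ is a suspension. We use the following classical description of the circle transfer.

\begin{theorem}[L\"offler--Smith~\cite{LS}; see also Mukai~\cite{Mukai}, Ossa~\cite{Ossa}]\label{LSthm}
The pullback of $\tr_1\in\pi_s^{-1}(\CP^\infty_+)$ along the classifying map of a line bundle $L\to X$ is $\pm\tau([L])$.
\end{theorem}

Over a torus, this can be evaluated completely.

\begin{lemma}\label{toruslem}
Let $M$ be a principal $\bT^r$-bundle over $\bT^k$, where the base has its invariant framing. Then $[M]$ is an integral linear combination of products
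\[
j_{m_1}\dotsm j_{m_r}\,\eta^{k-2(m_1+\dots+m_r)},\qquad 2(m_1+\dots+m_r)\leq k.
\]
If $r=1$, $k=2m$, and the line bundle is an external tensor product of $m$ line bundles of degree $1$ on $\bT^2$, then the coefficient of $j_m$ can be taken to be $\pm1$.
\end{lemma}

\begin{proof}
For $I\subseteq\{1,\dotsc,k\}$, let $q_I:\bT^k_+\to S^{|I|}$ be the projection onto the factors in $I$ followed by the collapse onto the top cell, and let $e_I\in\pi_s^{|I|}(\bT^k_+)$ be its stable class. Then $e_I=\prod_{i\in I}e_{\{i\}}$, and $e_{\{i\}}^2=0$, since this square is pulled back from a circle. Moreover, $\langle e_I,[\bT^k]\rangle=\pm\eta^{k-|I|}$, since a regular fibre of $q_I$ is a torus with its invariant framing.

The group $K^0(\bT^k)$ has a basis $\{\xi_I\}$ indexed by the sets $I$ of even size, where $\xi_I$ is the pullback along $q_I$ of a generator of $\widetilde K^0(S^{|I|})$. By naturality, $\tau(\xi_I)=\pm j_{|I|/2}e_I$. If $L_1,\dotsc,L_r$ are the line bundles defining $M$, then Theorem~\ref{LSthm} gives
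\[
[M]=\pm\bigl\langle\tau([L_1])\dotsm\tau([L_r]),[\bT^k]\bigr\rangle,
\]
and the first claim follows by expanding each $[L_i]$ in this basis. In the special case, $[L_1]=\prod_{i=1}^m(1\pm\xi_{\{2i-1,2i\}})$, whose top coefficient is $\pm1$.
\end{proof}

Let $\cJ_\ast$ be the subring of $\pi^s_\ast$ generated by the classes $j_m$ for $m\geq0$.

\begin{theorem}[cf.\ Deninger--Singhof~\cite{DS}]\label{twostepthm}
The subgroup of $\pi^s_\ast$ generated by nilmanifolds of step at most $2$ is $\cJ_\ast$.
\end{theorem}

\begin{proof}
Such a nilmanifold is a principal torus bundle over a torus as in Proposition~\ref{pfprop}, so that its class lies in $\cJ_\ast$ by Lemma~\ref{toruslem}. Conversely, the subgroup in question is a subring that contains $j_0=[\bT^1]$. The special case of Lemma~\ref{toruslem} is the standard Heisenberg manifold of dimension $2m+1$, so that this subring contains every $j_m$ by induction on $m$.
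\end{proof}

In particular, the step of $M_8$ is as small as possible.

\subsection{Shears of Heisenberg manifolds}

Let $H$ be a lattice in the Heisenberg group of dimension $2r+1$, and let $\langle z\rangle$ be its centre. The commutator defines a non-degenerate alternating form $\omega$ on $V\coloneqq H/\langle z\rangle\cong\bZ^{2r}$. Fix a decomposition $V=V'\oplus V''$ into isotropic subgroups.

\begin{definition}
A \emph{shear} of $H$ is an automorphism $\phi$ that fixes $z$ and induces the identity on both $V'$ and $V/V'$. We denote by $M_\phi$ the nilmanifold of $H\rtimes_\phi\bZ$.
\end{definition}

\begin{theorem}\label{shearthm}
If $r\geq3$, then $[M_\phi]=0$ in $\pi^s_{2r+2}$ for every shear $\phi$.
\end{theorem}

\begin{proof}
Let $\cA$ be the group of all shears. Let us first show that $\phi\mapsto[M_\phi]-[M_{\id}]$ is a homomorphism on $\cA$. The action of $\cA$ on the Heisenberg manifold of $H$ defines a fibre bundle over $B\cA$. With respect to the invariant framing, the differentials of shears lie in the contractible group of unipotent linear maps associated with the flag determined by $\langle z\rangle$ and $V'$. Hence, the vertical tangent bundle has a canonical trivialisation up to homotopy, and pullback defines a homomorphism
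\[
\pi^s_1\oplus\cA^{\mathrm{ab}}\cong\pi^s_1(B\cA_+)\to\pi^s_{2r+2}.
\]
Now, $M_\phi$ is the mapping torus of $\phi$. Its invariant framing combines that of the circle with the vertical trivialisation given by the one-parameter group through $d\phi$, which lies in the same contractible group. Thus, $[M_\phi]$ is the image of $(\eta,[\phi])$, as required.

Next, we find generators of $\cA$. By the Smith normal form, there are bases $v'_i$ of $V'$ and $v''_i$ of $V''$ with $\omega(v''_i,v'_k)=d_i\delta_{ik}$. Choose lifts to $H$, and let $H_i$ be generated by $z$ and the lifts of $v'_i,v''_i$, so that $H$ is the central product of the $H_i$. A map $v''_i\mapsto v''_i+\sum_kS_{ik}v'_k$ that fixes $V'$ preserves $\omega$ if and only if $S_{ik}d_k=S_{ki}d_i$ for all $i,k$. Any such integral matrix $S$ is a sum of matrices that satisfy the same condition and involve at most two indices each. Each summand lifts to a shear that preserves the product of two of the $H_i$ and fixes the others pointwise. The shears with $S=0$ form the group $\Hom(V,\bZ)$, which is also generated by shears of this kind. Hence, it suffices to prove that $[M_\phi]=0$ for shears of this kind, among which is $\id$.

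For such a shear, $H\rtimes_\phi\bZ$ is the central product of a nilpotent group of Hirsch length $6$ with $r-2$ of the $H_i$. Therefore,
\[
[M_\phi]=\pm\tr_1(yw),
\]
where the product is taken in the Pontrjagin ring $\pi^s_\ast(\CP^\infty_+)$, where $y\in\pi^s_5(\CP^\infty_+)$, and where $w$ is the class of a line bundle over $\bT^{2r-4}$. Since $\pi^s_5=0$, the group $\pi^s_5(\CP^\infty_+)$ is a quotient of the reduced group $\pi^s_5(\CP^2)$. Since $\CP^2=S^2\cup_\eta e^4$ and $\eta^2\neq0$, the latter is a quotient of $\pi^s_5(S^2)=\pi^s_3$. The class of the bottom cell differs by $\eta^2$ from the class $x$ of a line bundle of degree $1$ over $\bT^2$, and $\eta\pi^s_3=0$. Hence, $y=\gamma x$ for some $\gamma\in\pi^s_3$. By Lemma~\ref{toruslem}, it follows that
\[
[M_\phi]=\pm\gamma\tr_1(xw)\in\bZ\,\gamma j_{r-1}.
\]
Finally, since $2r-1\geq5$, the class $\gamma$ desuspends to $\pi_{2r+2}(S^{2r-1})$. Thus, $j_{r-1}\gamma$ lies in the image under $J_{\bC}$ of $\pi_{2r+2}(\Unit)=0$.
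\end{proof}

Let $\Lambda$ be a positive definite even lattice of rank $r$ with bilinear form $\mathcal B$, and let $\mathcal Q(a)\coloneqq\mathcal B(a,a)/2$. Von Bodecker~\cite{vB} considers the group $\Gamma_\Lambda\coloneqq\bZ\times\Lambda\times\bZ\times\Lambda$ with product
\[
(z,c,b,a)(z',c',b',a')\coloneqq\bigl(z+z'+\mathcal B(a,c')+\mathcal Q(a)b',\ c+c'+ab',\ b+b',\ a+a'\bigr).
\]
His vanishing result for $3\leq r\leq7$ now extends to all higher ranks.

\begin{corollary}\label{vBcor}
The nilmanifold of $\Gamma_\Lambda$ is a framed boundary whenever $r\geq3$.
\end{corollary}

\begin{proof}
The subgroup $H\coloneqq\{b=0\}$ is a Heisenberg lattice. Conjugation by $(0,0,1,0)$ acts on it by $(z,c,0,a)\mapsto(z-\mathcal Q(a),c-a,0,a)$, which is a shear with $V'=\{a=0\}$ and $V''=\{c=0\}$.
\end{proof}

\subsection{Real \texorpdfstring{$K$}{K}-theory of nilmanifolds}

Let $E$ be the fibre of $\psi^3-1:KO_{(2)}\to KO_{(2)}$, let $u:\bS\to E$ be the unit, and abbreviate $\pi_n(KO_{(2)})$ to $KO_n$. There is an exact sequence
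\begin{equation}\label{leseq}
KO_{n+1}\xrightarrow{\psi^3-1}KO_{n+1}\xrightarrow{\ \partial\ }\pi_nE\longrightarrow KO_n\xrightarrow{\psi^3-1}KO_n.
\end{equation}
The image of $u(x)$ in $KO_n$ is the $d$-invariant $d(x)$. The following theorem contains Singhof's vanishing theorem for $d$.

\begin{theorem}[cf.\ Deninger--Singhof~\cite{DS}, Singhof~\cite{Singhof}]\label{kothm}
For every $n\geq3$,
\[
u(\cN_n)=u\bigl(J_{\bC}(\pi_n(\Unit))\bigr).
\]
In particular, $d(\cN_n)=0$ for $n\geq 3$, while $u(\cN_{8k-1})=2\pi_{8k-1}E$ and $u(\cN_{8k})=0$ for $k\geq1$.
\end{theorem}

\begin{proof}
By Theorem~\ref{twostepthm}, it suffices to prove the inclusion from left to right. Let $M$ be a nilmanifold of dimension $n\geq1$. By Proposition~\ref{pfprop}, it is a principal circle bundle over a nilmanifold $B$, which is classified by a map $B\to\CP^{2l}$ for large $l$. With respect to the stable splitting $\CP^{2l}_+\simeq\bS\vee\CP^{2l}$, the class of this map is a pair $([B],x)$. Hence,
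\[
\pm[M]=\eta[B]+\widetilde\tr(x),
\]
where $\widetilde\tr:\Sigma\CP^{2l}\to\bS$ is the restriction of $\tr_1$ to the second summand.

Each quotient $\CP^{2i}/\CP^{2i-2}$ is stably an even suspension of the cone on $\eta$, whose real $K$-theory is complex $K$-theory by Wood's theorem. Thus, $\widetilde{KO}^q(\CP^{2l})=0$ for all odd $q$. Taking $q=-1$, we see that $u\circ\widetilde\tr=\partial\xi$ for some $\xi\in\widetilde{KO}{}_{(2)}^{-2}(\CP^{2l})$. Taking $q=-3$, we see that $\eta\xi=0$. Therefore, with $y\coloneqq\langle\xi,x\rangle$,
\begin{equation}\label{recursioneq}
\pm u[M]=\eta\,u[B]+\partial y,\qquad y\in KO_{n+1},\quad \eta y=0.
\end{equation}
In particular, $d[M]=\eta\,d[B]$, so that $d[M]=d(\eta^n)$ by induction, which vanishes for $n\geq3$.

Now let $n\geq3$. We use~\eqref{leseq} and Appendix~\ref{appendix} to treat each residue of $n$ modulo $8$.
\begin{enumerate}
\item If $n\equiv2,4,5,6$, then $KO_{n+1}=0$, so that $d[M]=0$ implies $u[M]=0$.
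\item If $n\equiv3$, then $u\circ J_{\bC}$ is surjective.
\item If $n\equiv7$, then $u[B]=0$ by (1), and $\eta y=0$ forces $y\in2KO_{n+1}$. Hence, $u[M]$ lies in $2\pi_nE$, which is the image of $u\circ J_{\bC}$.
\item If $n\equiv0$, then $\eta\,u[B]=0$ by (3). Moreover, $y=0$, since $\eta:KO_{n+1}\to KO_{n+2}$ is injective. Hence, $u[M]=0$ by~\eqref{recursioneq}.
\item If $n\equiv1$, then $d[M]=0$ implies that $u[M]$ lies in $\partial KO_{n+1}$, which is the image of $u\circ J_{\bC}$.\qedhere
\end{enumerate}
\end{proof}

We can now give a complete answer in low dimensions.

\begin{corollary}\label{tablecor}
For $n\leq13$, we have $\cN_n=\pi^s_n$ except in the following cases, where $\cN_n$ has index $2$:
\[
\begin{array}{c|c|l}
n&\pi^s_n&\cN_n\\ \hline
7&\bZ/240&\langle2\sigma\rangle\cong\bZ/120\\
8&(\bZ/2)^2&\langle\bar\nu\rangle\cong\bZ/2\\
9&(\bZ/2)^3&\langle\nu^3,\eta^2\sigma\rangle\cong(\bZ/2)^2\\
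10&\bZ/6&\langle\beta_1\rangle\cong\bZ/3
\end{array}
\]
\end{corollary}

\begin{proof}
By Theorem~\ref{twostepthm}, the ring $\cN_\ast$ contains $\eta$, $\nu$, $2\sigma$, $\eta^2\sigma$, and $\pi^s_{11}$. By Theorem~\ref{mainthm}, it also contains $\bar\nu$ and $\beta_1$, and hence $\nu\beta_1$. This gives all the lower bounds. By Theorem~\ref{kothm}, it contains none of $\sigma$, $\eta\sigma$, $\mu$, and $\eta\mu$.
\end{proof}

\section{Outlook}\label{outlook}

We have shown that nilmanifolds reach the first indecomposable elements of the cokernel of $J$ at the primes $2$ and $3$. Our constructions do not yield infinite families, and they do not treat larger primes. We conclude with two directions for further work.

First, there is a third simple Lie group of rank $2$, and $[G_2]=\kappa\in\pi^s_{14}$~\cite{Wood}. Its Weyl polynomial has degree $6$ and denominator $120$.

\begin{question}
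Is there a $14$-dimensional nilmanifold whose index polynomial is that of $G_2$? What is $\cN_{14}$?
\end{question}

Second, up to sign, our two index polynomials are the cases $p=2$ and $p=3$ of $(s^pt-st^p)/p$.

\begin{question}
For which primes $p$ is $(s^pt-st^p)/p$ the index polynomial of a nilmanifold? Is the image of $\cN_\ast$ in the cokernel of $J$ infinite?
\end{question}

\appendix
\section{The stable stems in low dimensions}\label{appendix}

In this appendix, we list the classical computations used above. By Toda~\cite{Toda}, we have $\pi^s_4=\pi^s_5=\pi^s_{12}=0$ and $\pi^s_{11}\cong\bZ/504$. The other stems with $1\leq n\leq13$, together with their generators, are
\begin{gather*}
\pi^s_1=\bZ/2\{\eta\},\quad \pi^s_2=\bZ/2\{\eta^2\},\quad \pi^s_3=\bZ/24\{\nu\},\quad \pi^s_6=\bZ/2\{\nu^2\},\\
\pi^s_7=\bZ/240\{\sigma\},\quad \pi^s_8=(\bZ/2)^2\{\eta\sigma,\bar\nu\},\quad \pi^s_9=(\bZ/2)^3\{\nu^3,\eta^2\sigma,\mu\},\\
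\pi^s_{10}=\bZ/2\{\eta\mu\}\oplus\bZ/3\{\beta_1\},\quad \pi^s_{13}=\bZ/3\{\nu\beta_1\}.
\end{gather*}
Moreover, $\nu\sigma=0$. Every non-zero element of $\pi^s_8$ and $\pi^s_{10}$ is detected on the $2$-line of the Adams--Novikov spectral sequence~\cite[\S 4.4]{Ravenel}, so that
\begin{equation}\label{filteq}
F^3\pi^s_8=0,\qquad F^3\pi^s_{10}=0.
\end{equation}

By Bott periodicity, the map $\pi_n(\Unit)\to\pi_n(\SO)$ is surjective for $n\equiv1,3\bmod 8$ and has image of index $2$ for $n\equiv7\bmod8$. For $k\geq1$, the groups $\pi_{8k}(\SO)$ and $\pi_{8k+1}(\SO)$ are generated by the composites of a generator of $\pi_{8k-1}(\SO)$ with $\eta$ and $\eta^2$, respectively.

By Adams~\cite{Adams}, the homomorphism $J:\pi_n(\SO)\to\pi^s_n$ is surjective for $n=1,3,7,11$, the classes $\mu$ and $\eta\mu$ have non-zero $d$-invariant, and $u\circ J$ maps onto the finite cyclic group $\pi_nE$ for positive $n\equiv3\bmod4$. Now, $\partial$ commutes with multiplication by $\eta$, and $\psi^3-1$ vanishes on $KO_{8k+1}\cong KO_{8k+2}\cong\bZ/2$. It follows that $u\circ J$ has image $\partial KO_{n+1}\cong\bZ/2$ for $n=8k$ and $n=8k+1$, where $k\geq1$. In particular, $u(\eta\sigma)\neq0$.

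\begin{thebibliography}{99}

\bibitem{Adams} J.~F. Adams, \emph{On the groups $J(X)$. IV}, Topology \textbf{5} (1966), 21--71.

\bibitem{AS} M.~F. Atiyah and L.~Smith, \emph{Compact Lie groups and the stable homotopy of spheres}, Topology \textbf{13} (1974), 135--142.

\bibitem{BCGHRW} A.~Baker, D.~Carlisle, B.~Gray, S.~Hilditch, N.~Ray, and R.~Wood, \emph{On the iterated complex transfer}, Math. Z. \textbf{199} (1988), 191--207.

\bibitem{BS} J.~C. Becker and R.~E. Schultz, \emph{Fixed point indices and left invariant framings}, Geometric applications of homotopy theory I, Lecture Notes in Math., vol.~657, Springer, 1978, 1--31.

\bibitem{vB} H.~von Bodecker, \emph{Twisted Dirac operators on certain nilmanifolds associated to even lattices}, arXiv:1412.5888.

\bibitem{BH} A.~Borel and F.~Hirzebruch, \emph{Characteristic classes and homogeneous spaces. II}, Amer. J. Math. \textbf{81} (1959), 315--382.

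\bibitem{CG} L.~Corwin and F.~P. Greenleaf, \emph{Representations of nilpotent Lie groups and their applications. Part I}, Cambridge University Press, 1990.

\bibitem{DS} C.~Deninger and W.~Singhof, \emph{The $e$-invariant and the spectrum of the Laplacian for compact nilmanifolds covered by Heisenberg groups}, Invent. Math. \textbf{78} (1984), 101--112.

\bibitem{Gershenson} H.~H. Gershenson, \emph{A problem in compact Lie groups and framed cobordism}, Pacific J. Math. \textbf{51} (1974), no.~1.

\bibitem{KM} M.~A. Kervaire and J.~W. Milnor, \emph{Groups of homotopy spheres. I}, Ann. of Math. (2) \textbf{77} (1963), 504--537.

\bibitem{Knapp} K.~Knapp, \emph{Rank and Adams filtration of a Lie group}, Topology \textbf{17} (1978), 41--52.

\bibitem{Laures} G.~Laures, \emph{On cobordism of manifolds with corners}, Trans. Amer. Math. Soc. \textbf{352} (2000), 5667--5688.

\bibitem{LS} P.~L\"offler and L.~Smith, \emph{Line bundles over framed manifolds}, Math. Z. \textbf{138} (1974), 35--52.

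\bibitem{Minami} H.~Minami, \emph{An alternative proof of some results on the framed bordism classes of low rank simple Lie groups}, Math. J. Okayama Univ. \textbf{60} (2018), 165--173.

\bibitem{MW} C.~C. Moore and J.~A. Wolf, \emph{Square integrable representations of nilpotent groups}, Trans. Amer. Math. Soc. \textbf{185} (1973), 445--462.

\bibitem{Mukai} J.~Mukai, \emph{The $S^1$-transfer map and homotopy groups of suspended complex projective spaces}, Math. J. Okayama Univ. \textbf{24} (1982), 179--200.

\bibitem{Ossa} E.~Ossa, \emph{Lie groups as framed manifolds}, Topology \textbf{21} (1982), 315--323.

\bibitem{Ravenel} D.~C. Ravenel, \emph{Complex cobordism and stable homotopy groups of spheres}, 2nd ed., AMS Chelsea, 2004.

\bibitem{SS} J.~Seade and B.~Steer, \emph{The elements of $\pi^s_3$ represented by invariant framings of quotients of $\widetilde{SL}_2(\bR)$ by certain discrete subgroups}, Adv. Math. \textbf{46} (1982), 221--229.

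\bibitem{Singhof} W.~Singhof, \emph{The $d$-invariant of compact nilmanifolds}, Invent. Math. \textbf{78} (1984), 113--115.

\bibitem{Smith} L.~Smith, \emph{Framings of sphere bundles over spheres, the plumbing pairing, and the framed bordism classes of rank $2$ simple Lie groups}, Topology \textbf{13} (1974), 401--415.

\bibitem{Steer} B.~Steer, \emph{Orbits and the homotopy class of a compactification of a classical map}, Topology \textbf{15} (1976), 383--393.

\bibitem{Toda} H.~Toda, \emph{Composition methods in homotopy groups of spheres}, Ann. of Math. Studies, vol.~49, Princeton University Press, 1962.

\bibitem{Wood} R.~M.~W. Wood, \emph{Framing the exceptional Lie group $G_2$}, Topology \textbf{15} (1976), 303--320.

\end{thebibliography}

\end{document}
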